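# Compactifying wildly ramified coverings of formal fibres of $p$-adic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saïdi proved that Galois coverings of a formal fibre of a $p$-adic curve extend to coverings of a proper curve if they are generically étale along the special fibre. We extend this theorem, in its profinite form, to inertia groups of order at most $p$, and we show that this bound is optimal. For arbitrary Galois coverings we give a necessary and sufficient condition on the boundaries. We also determine all finite quotients $G$ of the full geometric fundamental group of a formal fibre. For each of them, all $G$-coverings can be compactified if and only if $p^2\nmid |G|$.

§0. Introduction/Main Results
§1. Background
§2. Geometric Galois groups of formal boundaries
§3. The full geometric fundamental group of a formal fibre

## §0. Introduction/Main Results

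By the Katz–Gabber theorem, a Galois extension of $k((t))$, with $k$ algebraically closed, comes from a Galois covering of the projective line with the same group (cf. [Katz]). We determine how far this remains true for the formal germ of a curve over a discrete valuation ring.

Let $R$ be a complete discrete valuation ring, with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. Let $\mathcal F=\operatorname{Spf}A$ be the formal germ, at a closed point $x$, of an $R$-curve with smooth generic fibre and reduced special fibre. Write $\mathcal F_K=\operatorname{Spec}(A\otimes_RK)$ for the formal fibre, $g_x$ for its genus, and $n$ for the number of branches of $\mathcal F_k$. Let $S\subset\mathcal F_K$ be a finite set of closed points, put $s=\#S(\overline K)$, and set
$$\Pi=\pi_1(\mathcal F_K\setminus S)^{\rm geo}.$$
Let $M_i$ be the completion of $\operatorname{Fr}A$ along the $i$-th branch. The absolute Galois group $\mathcal G_i$ of $M_i\overline K$ maps to $\Pi$. Its inertia subgroup $\mathcal I_i$ is a pro-$p$ group.

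A *compactification* of $\mathcal F$ is a proper normal $R$-curve $X$ with an $R$-isomorphism $A\simeq\hat{\mathcal O}_{X,x}$. It is *standard* if it is obtained by attaching a closed disc $D_i$, with centre $\infty_i$, to each boundary (cf. 1.3). A Galois covering of $\mathcal F$ is *compactifiable* if, after a finite extension of $K$, it is the pull-back of a Galois covering, with the same group, of some compactification.

Let $\widehat\Pi$ be the largest quotient of $\Pi$ in which every $\mathcal I_i$ is trivial. Theorems 1 and 2 of [Saïdi] show that $\widehat\Pi$ is a semi-direct factor (a retract) of the analogous group of a standard compactification. In particular the coverings it classifies are compactifiable. For affinoid curves no condition on inertia is needed (cf. [Garuti], and [Saïdi2], Theorem A). For formal germs with non-trivial inertia, the closest earlier result treats cyclic coverings of degree $p$ (cf. [Saïdi1]). Our first result is the following.

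**Theorem 1.** *Let $\rho:\Pi\twoheadrightarrow Q$ be a profinite quotient with $|\rho(\mathcal I_i)|\le p$ for all $i$. After a finite extension of $K$, there are a standard compactification $X$ and a finite set $\Sigma\subset\bigcup_iD_i$ such that $\rho$ factors through*
$$\Pi\longrightarrow\pi_1(X_K\setminus(S\cup\Sigma))^{\rm geo}.$$
*Thus $Q$ is a semi-direct factor of the quotient of the latter group by the closed normal subgroup generated by the image of $\operatorname{Ker}\rho$.*

*If $\operatorname{char}K=p$, one can take $\Sigma=\{\infty_i\}_{i=1}^n$. If $\operatorname{char}K=0$, at most $\max(h_i,0)$ further points are needed in $D_i$, where $h_i$ is the conductor defined in the proof of Proposition 2.1.*

Saïdi's theorem is the case $Q=\widehat\Pi$. The next result makes no assumption on inertia. Call $E\subset M_i$ a *curve field* if it is a function field in one variable over $K$ whose residue field is not contained in the $p$-th powers of the residue field of $M_i$. Call a finite quotient $\Gamma$ of $\mathcal G_i$ *algebraic* if, after a finite extension of $K$, it comes from a $\Gamma$-Galois extension of a curve field.

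**Theorem 2.** *The covering defined by a finite quotient $\rho:\Pi\twoheadrightarrow G$ is compactifiable if and only if each quotient $\mathcal G_i\twoheadrightarrow\rho(\mathcal G_i)$ is algebraic.*

By Theorem 3 of [Saïdi], the maximal prime-to-$p$ quotient of $\Pi$ is pro-prime-to-$p$ free of rank $2g_x+n+s-1$. We describe all the finite quotients of $\Pi$, and decide for each whether the compactification theorem holds. Write $p(G)$ for the subgroup generated by the Sylow $p$-subgroups of $G$.

**Theorem 3.** *A finite group $G$ is a quotient of $\Pi$ if and only if $G/p(G)$ can be generated by $2g_x+n+s-1$ elements. For such a group, consider the coverings defined by the surjections $\Pi\twoheadrightarrow G$.*

*(i) At least one of them is compactifiable.*

*(ii) All of them are compactifiable if and only if $p^2\nmid|G|$.*

*(iii) All of them extend to a single compactification (after finite extensions of $K$) if and only if $p\nmid|G|$.*

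*Moreover, for every compactification $X$, the homomorphism*
$$\Pi\to\varprojlim_\Sigma\pi_1(X_K\setminus(S\cup\Sigma))^{\rm geo}$$
*has non-trivial kernel. Here $\Sigma$ runs over the finite sets of closed points of $X_K$ outside $\mathcal F_K$.*

Thus, for every $\mathcal F$ and $S$, the bound $p$ in Theorem 1 cannot be replaced by $p^2$, and $X$ must be allowed to depend on $Q$. In particular, the theorem for affinoids does not extend to formal fibres.

Our obstruction to compactification uses Kato's differential Swan conductor in degree $p$ (cf. [Kato]). The existence part of Theorem 3 rests on the solution of Abhyankar's conjecture in [Raynaud] and [Harbater1]. For the disc, the realisation of quasi-$p$ groups by lifting and overconvergence is a known consequence of Raynaud's theorem, and we follow that idea.

Section 1 recalls the tools we need. Section 2 proves an extension result and an obstruction on a single boundary. The three theorems are deduced in §3.

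**Notations.** We write $\pi$ for a uniformiser of $R$ and $v$ for the valuation, with $v(p)=\infty$ if $\operatorname{char}K=p$. For a valued field $E$, we write $\mathcal O_E$ for its valuation ring, $\kappa_E$ for its residue field, and $\bar f$ for the reduction of $f\in\mathcal O_E$. To *enlarge* $K$ is to make a finite base change. We assume that $K$ contains the roots of unity we use, and in characteristic $0$ we identify $\mu_p$ with $\mathbb F_p$. Homomorphisms and cocycles are continuous.

## §1. Background

### 1.1. Boundary fields

A *boundary field* is a complete discretely valued extension $M/K$ with uniformiser $\pi$ and residue field $k((t))$. A *parameter* is a lift $T$ of a uniformiser of $\kappa_M$. It gives an isomorphism $\mathcal O_M\simeq R[[T]]\{T^{-1}\}$. The *weak topology* is the $T$-adic topology modulo each power of $\pi$. The weakly continuous $R$-automorphisms of $\mathcal O_M$ act simply transitively on the parameters.

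The $M_i$ are boundary fields. By [Epp], a finite separable extension of a boundary field becomes a product of boundary fields after enlarging $K$. The absolute Galois group $\mathcal G$ of $M\overline K$ sits in an exact sequence
$$1\to\mathcal I\to\mathcal G\to\Delta\to1,$$
where $\mathcal I$ is pro-$p$ and $\Delta$ is the absolute Galois group of $k((t))$. The sequence splits, since $\Delta$ has cohomological dimension $1$.

Put $\Omega_M=M\,dT$ and $v(f\,dT)=v(f)$. The *leading term* of $\pi^jf\,dT$, with $f$ a unit, is $\bar f\,dt$, taken up to $k^\times$. These notions do not depend on $T$. For a finite separable extension $N/M$ of boundary fields, let $\delta(N/M)$ be the valuation of the different. Pull-back to $N$ increases the valuation of a form by $\delta(N/M)$.

### 1.2. Characters of order $p$

Call $\chi\in H^1(\mathcal G,\mathbb F_p)$ *ramified* if $\chi(\mathcal I)\ne0$. After enlarging $K$, such a character defines an extension $N/M$ of one of the following types (cf. [Epp], [Hyodo], [Saïdi1]). Here $u,g\in\mathcal O_M$ have reductions which are not $p$-th powers, and $b\in R$.

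| Type | $\operatorname{char}K$ | Equation | $\delta(N/M)$ | $\omega_\chi$ |
|---|---|---|---|---|
| (a) | $0$ | $y^p=u$ | $v(p)$ | $d\bar u/\bar u$ |
| (b) | $0$ | $y^p=1+b^pg$, $\ 0<v(b)<\frac{v(p)}{p-1}$ | $v(p)-(p-1)v(b)$ | $d\bar g$ |
| (c) | $p$ | $y^p-y=g/b^p$, $\ v(b)>0$ | $(p-1)v(b)$ | $d\bar g$ |

An unramified character is given by $y^p=u$ with $u\equiv1\bmod p$, or by $y^p-y=f$ with $v(f)\ge0$.

The form $\omega_\chi$ is intrinsic up to $k^\times$. Indeed, let $\sigma$ generate $\operatorname{Gal}(N/M)$, and let $\pi^j$ be the largest power of $\pi$ dividing $\sigma-1$ on $\mathcal O_N$. Then $(\sigma-1)/\pi^j$ induces a non-zero derivation $\partial_\sigma$ of $\kappa_N=\kappa_M^{1/p}$, and
$$\omega_\chi=\frac{d(\bar z^{\,p})}{(\partial_\sigma\bar z)^p}\in\Omega_{\kappa_M}\qquad\text{for every }\bar z\in\kappa_N\setminus\kappa_M.\tag{1}$$
The right side is the transport by Frobenius of the form dual to $\partial_\sigma$, so it does not depend on $\bar z$. The equality is checked with $z=y$, $(y-1)/b$ and $by$ respectively.

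**Lemma 1.2.1.** *Suppose that $\chi$ is given by $y^p=u$ with $v(du/u)<v(p)$ in characteristic $0$, or by $y^p-y=f$ with $v(df)<v(f)/p<0$ in characteristic $p$. Then $\chi$ is ramified, and $\omega_\chi$ is the leading term of $du/u$, respectively of $df$.*

*Proof.* Multiplying $u$ by a $p$-th power does not change $du/u$ modulo $p$. We may therefore compare with the equations above.

In characteristic $p$, let $f_0=f+a^p-a$ be an equation of type (c), or an unramified one. Then $v(f_0)\ge v(f)$, for otherwise $v(f_0)<0$ and the leading coefficient of $f_0$ would be a $p$-th power. Hence $v(a)\ge v(f)/p$. So $df_0=df-da$ has the same valuation and leading term as $df$. ∎

### 1.3. Formal patching

Let $X$ be a compactification such that $X_k\setminus\{x\}$ is a disjoint union of smooth affine curves, one for each branch. Let $U_i$ be the spectra of the corresponding affinoid algebras. Formal patching says that a generically étale normal covering of $X_K$ amounts to such coverings of $\mathcal F_K$ and of the $U_i$, together with isomorphisms over the $M_i$. This is an equivalence of categories which respects branch loci. It follows by applying [Harbater], Theorem 3.2.8, to normalisations (cf. [Saïdi], Proposition 1.2.3).

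Every choice of parameters $T_i\in M_i$ gives such a compactification, with $U_i=D_i=\operatorname{Spec}K\langle1/T_i\rangle$ (cf. [Saïdi], Remark 3.1). These are the standard compactifications, and $\infty_i$ is the point $1/T_i=0$.

Let $T$ be any parameter of a boundary field $M$, and let $D=\operatorname{Spec}K\langle1/T\rangle$. We use the following form of the Katz–Gabber theorem ([Saïdi], Lemma 2.4 and Proposition 2.5). The map $\mathcal G\to\pi_1(D\setminus\{\infty\})^{\rm geo}$ is an isomorphism on maximal prime-to-$p$ quotients, and $\mathcal G\to\Delta$ factors through a homomorphism
$$\vartheta:\pi_1(D\setminus\{\infty\})^{\rm geo}\to\Delta .$$

### 1.4. The ends of a formal fibre

Radii are taken in $|K^\times|$, after enlarging $K$ if necessary. For $r<1$, let $\Lambda_T[r)$ be the ring of bounded analytic functions on $r\le|T|<1$. It is a principal ideal domain. The union $\mathcal E_T^\dagger=\bigcup_r\Lambda_T[r)$ is a henselian discretely valued field, whose completion is the boundary field with parameter $T$ (cf. [Kedlaya], Chapters 8 and 15). So finite étale algebras over that boundary field, and their morphisms, descend to $\Lambda_T[r)$ for $r$ close to $1$.

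The normalisation of $A/\pi$ is $\prod k[[t_i]]$. For a large integer $e$ prime to $p$, the element $(t_i^e)_i$ lies in $A/\pi$. Lift it to $\tau\in A$. Then $A$ is finite over $R[[\tau]]$, and $\tau=T_i^e$ for a parameter $T_i$ of $M_i$. It follows that, for $r$ close to $1$,
$$A\otimes_{R[[\tau]]}\Lambda_\tau[r^e)=\prod_i\Lambda_{T_i}[r).$$
We call the spectra of these factors the *ends*. We always take $r$ so close to $1$ that they avoid $S$.

**Lemma 1.4.1.** *Let $\mathcal Y$ be a $G$-torsor on $\mathcal F_K\setminus S$, let $\mathcal Z$ be a $G$-torsor on the first end, and let $\iota$ be an isomorphism between them over the circle $|T_1|=r$. There is a $G$-torsor $\mathcal Y'$ on $\mathcal F_K\setminus S$ which agrees with $\mathcal Z$ on the first end, and with $\mathcal Y$ on the other ends and on $|\tau|\le r^e$.*

*If $H$ is normal in $G$ and $\iota/H$ extends over the first end, then $\mathcal Y'/H\simeq\mathcal Y/H$.*

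*Proof.* Put $\Lambda=R[[\tau]][1/\pi]$ and $\Lambda_2=\Lambda_\tau[r^e)$. Let $\Lambda_1$ and $\Lambda_{12}$ be the affinoid algebras of $|\tau|\le r^e$ and $|\tau|=r^e$. Then $\Lambda_1\cap\Lambda_2=\Lambda$, and $\Lambda\to\Lambda_1\times\Lambda_2$ is faithfully flat.

Vector bundles on the rigid projective line are sums of line bundles. So every matrix in $\mathrm{GL}_d(\Lambda_{12})$ can be written $a_1\operatorname{diag}(\tau^{j_1},\dots,\tau^{j_d})a_2$ with $a_i\in \mathrm{GL}_d(\Lambda_i)$. Since $\tau\in\Lambda_2^\times$, we obtain
$$\mathrm{GL}_d(\Lambda_{12})=\mathrm{GL}_d(\Lambda_1)\,\mathrm{GL}_d(\Lambda_2).$$

Let $B$ be the normalisation of $A\otimes_RK$ in $\mathcal Y$, and put $B_1=B\otimes_\Lambda\Lambda_1$. Let $B_2$ be obtained from $B\otimes_\Lambda\Lambda_2$ by replacing its first factor with the algebra of $\mathcal Z$. Each $B_i$ is free over $\Lambda_i$. After identification over $\Lambda_{12}$, the factorisation gives them a common basis.

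Thus $B'=B_1\cap B_2$ is an $A\otimes_RK$-algebra with $G$-action, and $B'\otimes_\Lambda\Lambda_i=B_i$. By faithful flatness it defines a torsor outside $S$. Taking $H$-invariants gives the last assertion. ∎

## §2. Geometric Galois groups of formal boundaries

In this section $M$ is a boundary field, and $\mathcal G,\mathcal I,\Delta$ are as in 1.1. We first show that inertia of order $p$ can be absorbed into the choice of parameter.

**Proposition 2.1.** *Let $\rho:\mathcal G\to Q$ be a homomorphism to a profinite group, with $|\rho(\mathcal I)|\le p$. After enlarging $K$, there are a parameter $T$ and a finite set $\Sigma\subset D=\operatorname{Spec}K\langle1/T\rangle$ such that $\rho$ factors through $\pi_1(D\setminus\Sigma)^{\rm geo}$. The set $\Sigma$ consists of $\infty$ and, only if $\operatorname{char}K=0$, at most $\max(h,0)$ other points, where $h$ is the conductor defined below.*

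*Proof.* Put $I=\rho(\mathcal I)$. If $I=1$, put $h=0$ and use $\vartheta$. Assume now that $|I|=p$.

*Step 1: reduction to a character.* Composing $\rho$ with a section of $\mathcal G\to\Delta$ gives $\rho_0:\Delta\to Q$. We also regard $\rho_0$ as a homomorphism on $\mathcal G$. Conjugation by $\rho_0$ defines $\psi:\Delta\to\operatorname{Aut}I=\mathbb F_p^\times$. Then $\rho=\xi\rho_0$, for a cocycle $\xi:\mathcal G\to I$ relative to $\psi$.

The character $\psi$ cuts out $M'=M(w)$, where $m\mid p-1$ and $w^m$ is a parameter. Write $C=\operatorname{Gal}(M'/M)$ and $c(w)=\zeta_cw$. The restriction of $\xi$ to $M'$ is a ramified character $\chi$. It is an eigenvector for $C$, with a faithful eigencharacter $\epsilon:C\to\mu_{p-1}\subset\mathbb Z_p^\times$. Enlarge $K$ so that $\chi$ is an eigenvector in $H^1(M',\mathbb F_p)$ and has an equation as in 1.2. Put
$$h=1+\operatorname{ord}_{\bar w}\omega_\chi,\qquad \mathbf e=\frac1m\sum_{c\in C}\epsilon(c)^{-1}c\in\mathbb Z_p[C].$$

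*Step 2: choice of the parameter.* If $h=0$, then $\chi$ is of type (a) and $j=\operatorname{ord}\bar u$ is prime to $p$. Since $C$ preserves this order, $m=1$. We can write $u=aT^j$ with $a\in R^\times$ and $T$ a parameter, so $\chi$ extends to $D\setminus\{\infty\}$.

If $h\ne0$, then $h$ is prime to $p$. Write $[g]$ for the class of $y^p=1+b^pg$, or of $y^p-y=g/b^p$, according to the characteristic. In type (a) we take $b=1$, and then $h>0$. Removing the initial $p$-th power terms from the equation gives $\chi=[g]$ with $\operatorname{ord}\bar g=h$.

Consider
$$\mathcal U=\{f\in\mathcal O_{M'}:\operatorname{ord}\bar f\ge h\},$$
with group law $f+f'+b^pff'$ in characteristic $0$, and $f+f'$ in characteristic $p$. This is a $\mathbb Z_p[C]$-module. In characteristic $0$ the action of $\mathbb Z_p$ is given by the binomial series, which converges weakly because $v(b)>0$ or $h>0$. The map $f\mapsto[f]$ is $\mathbb Z_p[C]$-linear.

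Let $\ell(f)\in k$ be the coefficient of $\bar w^h$ in $\bar f$. The map $\ell$ is additive, and $\ell(f)\neq0$ implies $[f]\ne0$. Hence $\ell(f)$ depends only on $[f]$. From $c[g]=\epsilon(c)[g]$ we get $\zeta_c^h=\epsilon(c)$ in $k$. Therefore $\ell(\mathbf ef)=\ell(f)$ for all $f\in\mathcal U$.

Choose $a\in R^\times$ lifting $\ell(g)$, and put $g_0=aw^h$. Let $\mathcal A$ be the group of weakly continuous $R$-automorphisms $\alpha$ of $\mathcal O_{M'}$ with $\overline{\alpha(w)}\equiv\bar w\bmod\bar w^2$. It is normalised by $C$ and acts $\mathbb Z_p$-linearly on $\mathcal U$.

By Hensel's lemma, each element of $\ell^{-1}(\bar a)$ equals $aW^h$ for a unique $W$ with $\overline W\equiv\bar w\bmod\bar w^2$. So $\mathcal A$ acts simply transitively on $\ell^{-1}(\bar a)$. Let $\alpha\in\mathcal A$ be the unique element with
$$\alpha(\mathbf eg_0)=\mathbf eg.$$
Both $\mathbf eg_0$ and $\mathbf eg$ are $\epsilon$-eigenvectors, so $c\alpha c^{-1}$ has the same property. Thus $\alpha$ commutes with $C$.

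Put $W=\alpha(w)$. Then $T=W^m$ is a parameter of $M$, and
$$\chi=[\mathbf eg]=\mathbf e[aW^h].$$
Let $\Sigma$ consist of $\infty$ and, in characteristic $0$, the zeros in $D$ of
$$\prod_{c\in C}(1+ab^p\zeta_c^hW^h)=1-(-ab^p)^mT^h.$$
There are at most $h$ such zeros if $h>0$. There are none if $h<0$, since then $v(b)>0$. The formula $\mathbf e[aW^h]$ extends $\chi$ to an $\epsilon$-eigenclass on the covering $W^m=T$ of $D\setminus\Sigma$.

*Step 3: extension of $\rho$.* By 1.3, $\psi\vartheta$ cuts out the covering $W^m=T$. Since $m$ is prime to $p$, restriction identifies $H^1(-,I)$ with the $C$-invariants of $H^1(-,I)$ on this covering. This holds both for $M\overline K$ and for $(D\setminus\Sigma)_{\overline K}$.

By Step 2, the class of $\xi$ therefore extends to $\pi_1(D\setminus\Sigma)^{\rm geo}$. After adjusting by a coboundary, we obtain a cocycle $\tilde\xi$ which restricts to $\xi$ itself. The homomorphism $\tilde\xi\cdot(\rho_0\vartheta)$ extends $\rho$. ∎

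We turn to the obstruction for larger inertia. Let $E\subset M$ be a curve field. Then $\kappa_E$ is a function field in one variable over $k$. It has a $p$-basis which is also one of $\kappa_M$. Hence $\kappa_M/\kappa_E$ is separable, and $\Omega_{\kappa_E}$ is a $\kappa_E$-line in $\Omega_{\kappa_M}$.

A finite extension of $E$ inside $M$ is again a curve field. So a finite quotient of $\mathcal G$ is algebraic whenever it factors through the *image* of $\mathcal G$ in the absolute Galois group of $E\overline K$.

**Lemma 2.2.** *Let $E\subset M$ be a curve field. Let $E'/E$ be a finite separable extension such that $N=E'\otimes_EM$ is a boundary field.*

*(i) $E'$ is a curve field in $N$, and $\kappa_{E'}\cap\kappa_M=\kappa_E$.*

*(ii) Let $0\ne\theta\in\Omega_M$. If the leading term of its pull-back to $N$ lies in $\Omega_{\kappa_{E'}}$, then the leading term of $\theta$ lies in $\Omega_{\kappa_E}$.*

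*(iii) If $E'/E$ is cyclic of degree $p$ and defines a ramified character $\chi$ of $\mathcal G$, then $\omega_\chi\in\Omega_{\kappa_E}$.*

*Proof.* (i) The valuation of $E$ has a unique extension to $E'$, and $\pi$ is a uniformiser for it. The finite $\mathcal O_M$-algebra $\mathcal O_{E'}\otimes_{\mathcal O_E}\mathcal O_M$ has reduced special fibre, by separability. So it is normal and equals $\mathcal O_N$. Thus $\kappa_N=\kappa_{E'}\otimes_{\kappa_E}\kappa_M$, which gives both assertions.

(ii) Choose $f\in\mathcal O_E$ and $z\in\mathcal O_{E'}$ with $\bar f\notin\kappa_M^p$ and $\bar z\notin\kappa_N^p$. After scaling, $\theta=a\,df$ with $a\in\mathcal O_M^\times$. Its pull-back is $a(df/dz)\,dz$, and $df/dz\in E'^\times$. The hypothesis therefore says that $\bar a\in\kappa_{E'}$. Now apply (i).

(iii) Take $z\in\mathcal O_{E'}$ in formula (1). Then $\bar z^p$ and $(\partial_\sigma\bar z)^p$ lie in $\kappa_{E'}\cap\kappa_M=\kappa_E$. ∎

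**Lemma 2.3.** *Let $\omega_0,\omega_1$ be non-zero differential forms on $k((w))$, with $\omega_0$ exact, and let $t=w^m$ with $p\nmid m$. There is a non-zero $\varphi\in k[[t]]$ with the following property. No one-variable function field $\kappa\subset k((w))$ over $k$, with $\kappa\not\subset k((w))^p$, satisfies $\omega_0,\varphi^p\omega_1\in\Omega_\kappa$.*

*Proof.* Define the derivation $\partial$ by $df=(\partial f)\omega_0$, and put $a=\omega_1/\omega_0$. A field $\kappa$ as in the statement would be stable under $\partial$ and would contain $\varphi^pa$. We use that $k((t))$ has infinite transcendence degree over $k$.

Suppose that $\partial a\ne0$, and put $b=\partial a/a$. Then $b\notin k$. Otherwise $da/a=b\omega_0$ would be non-zero, logarithmic and exact, whereas the Cartier operator fixes logarithmic forms and kills exact ones. Choose $\varphi$ transcendental over $k(a,b)$. Then $\kappa$ would contain the algebraically independent elements $\varphi^pa$ and $\partial(\varphi^pa)/(\varphi^pa)=b$.

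Suppose that $\partial a=0$, so that $a=b^p$. Choose $\varphi_0,\varphi_1\in k[[t]]$ algebraically independent over $k(t,\partial t,b,\partial b)$, and put $\varphi=\varphi_0^p+t\varphi_1^p$. Since $\kappa\cap k((w))^p=\kappa^p$, the field $\kappa$ would contain
$$\varphi b\qquad\text{and}\qquad\partial(\varphi b)=\varphi_1^p\,b\,\partial t+\varphi\,\partial b.$$
These are again algebraically independent. ∎

**Proposition 2.4.** *Let $\Gamma=P\rtimes C$, where $P\ne1$ is a $p$-group and $C$ is cyclic of order $m$ prime to $p$. Let $\mathcal Z$ be a $\Gamma$-torsor over $\Lambda_T[r)$ such that $\mathcal Z/P$ is the Kummer torsor $w^m=T$. Assume that its fibre over the boundary field $M$ is a boundary field $L$, whose residue field is purely inseparable over that of $M'=M(w)$. Assume also that $\delta(L/M')<v(p)/p$.*

*For each of the following two properties there is, after enlarging $K$, a $\Gamma$-torsor $\mathcal Z'$ over $\Lambda_T[r)$ which has it.*

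*(i) Provided $|P|\ge p^2$, the quotient of $\mathcal G$ defined by $\mathcal Z'$ is not algebraic.*

*(ii) For a curve field $E_0\subset M$ given in advance, that quotient does not factor through the image of $\mathcal G$ in the absolute Galois group of $E_0\overline K$.*

*In both cases there is an isomorphism $\mathcal Z\simeq\mathcal Z'$ over $|T|=r$ whose quotient by $P$ extends over $\Lambda_T[r)$.*

*Proof.* *Step 1: a family of twists.* Let $Z$ be a minimal non-trivial $C$-stable subgroup of the centre of $P$. It is a simple $\mathbb F_p[C]$-module, of dimension $d$ say. Write $Z^\vee$ for its dual, and put $N=L^Z$. For $0\ne\lambda\in Z^\vee$, let $\chi_\lambda$ be the corresponding character of $\operatorname{Gal}(L/N)$.

If $\operatorname{char}K=0$, the bound on the different and the table in 1.2 show that $\chi_\lambda$ is given by $y^p=u_\lambda$ with $u_\lambda\equiv1\bmod p$. Choose $\beta\in R$ with $v(\beta)=v(p)/2$, and let $[g]$ be the class of $y^p=1+\beta g$.

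If $\operatorname{char}K=p$, let $\chi_\lambda$ be given by $y^p-y=f_\lambda$. Choose $\beta\in R\setminus\{0\}$ with $v(\beta)$ large compared with $\delta(N/M')$ and all the $-v(f_\lambda)$. Let $[g]$ be the class of $y^p-y=g/\beta$.

Let $g\in R[[w]]$ satisfy $d\bar g\ne0$. Then $dg$ has valuation $\delta(N/M')$ on $N$. In characteristic $0$ we have $v(\beta)+\delta(N/M')<v(p)$. Lemma 1.2.1, applied to $u_\lambda(1+\beta g)$ or to $f_\lambda+g/\beta$, therefore gives:

$(*)$ *The character $\chi_\lambda+[g]$ over $N$ is ramified. Its form is the leading term of the pull-back of $dg$ to $N$.*

Choose $n_0$ so large that $[g]$ is trivial above the circle $|T|=r$ for every $g\in w^{n_0}R[[w]]$. The space $Z^\vee\otimes k$ has a basis $\lambda_1,\dots,\lambda_d$ of $C$-eigenvectors with distinct eigencharacters. Choose $n_j\ge n_0$ prime to $p$ such that $w^{n_j}$ has the eigencharacter of $\lambda_j$.

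For non-zero $\varphi\in k[[w^m]]$, define a $k[C]$-linear map $\gamma:Z^\vee\otimes k\to k[[w]]$ by
$$\gamma(\lambda_1)=\varphi^pw^{n_1},\qquad\gamma(\lambda_j)=w^{n_j}\quad(j\ge2).$$
The forms $d\gamma(\lambda_j)$ are non-zero and have distinct eigencharacters. So $d\gamma$ is injective.

Lift $\gamma$ to $w^{n_0}R[[w]]$ on an $\mathbb F_p$-basis of $Z^\vee$, take classes, extend linearly, and average over $C$. This gives
$$\xi\in\operatorname{Hom}_C\bigl(Z^\vee,H^1(\Lambda_T[r)[w],\mathbb F_p)\bigr)=H^1(\Lambda_T[r),Z).$$
The sum $[g]+[g']$ equals $[g+g'+\beta gg']$ or $[g+g']$. Hence $\xi(\lambda)=[g_\lambda]$ with $g_\lambda\in w^{n_0}R[[w]]$ and $\bar g_\lambda=\gamma(\lambda)$.

In particular $\xi$ vanishes on the circle. Represent it by a cocycle which vanishes there. If $\rho$ defines $\mathcal Z$, let $\mathcal Z'$ be defined by $\xi\rho$. It satisfies the last assertion of the proposition, and $\mathcal Z'/Z=\mathcal Z/Z$.

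*Step 2: choice of $\varphi$.* Suppose that, after enlarging $K$, the fibre of $\mathcal Z'$ over $M$ descends to a curve field $E$. Then $M'$ and $N$ descend to extensions $E'\subset E''$ of $E$. Put $\kappa=\kappa_{E'}\subset k((w))$.

Each character $\chi_\lambda+[g_\lambda]$ descends to $E''$. By $(*)$ and Lemma 2.2 (iii) and (ii), we have $d\gamma(\lambda)\in\Omega_\kappa$ for all $\lambda\in Z^\vee$. Taking $k$-linear combinations gives
$$\varphi^p\,d(w^{n_1})\in\Omega_\kappa,\qquad d(w^{n_j})\in\Omega_\kappa\quad(j\ge2).\tag{2}$$

For (i) we find a non-zero exact form $\omega_0$, independent of $\varphi$ and $E$, which must lie in $\Omega_\kappa$. If $d\ge2$, take $\omega_0=d(w^{n_2})$.

If $d=1$, then $P/Z\ne1$, so $N/M'$ has a cyclic subextension of degree $p$. Its different is less than $v(p)$, so it is of type (b) or (c), and its form $\omega_0$ is exact. It descends to $E'$, so $\omega_0\in\Omega_\kappa$ by Lemma 2.2 (iii).

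In both cases, choose $\varphi$ by Lemma 2.3 with $\omega_1=d(w^{n_1})$. This contradicts (2).

For (ii), fix $f\in\kappa_{E_0}$ with $df\ne0$. If the quotient factored as stated, we could take $\kappa$ finite over $\kappa_{E_0}$. By (2), $\varphi^p\,d(w^{n_1})/df$ would be algebraic over $\kappa_{E_0}$. So it suffices to choose $\varphi$ transcendental over $\kappa_{E_0}(d(w^{n_1})/df)$. ∎

## §3. The full geometric fundamental group of a formal fibre

We return to the notation of §0.

### 3.1. Proof of Theorem 1

Apply Proposition 2.1 to each restriction $\rho|_{\mathcal G_i}$. This gives parameters $T_i$ and finite sets $\Sigma_i\subset D_i$. Let $X$ be the associated standard compactification, and put $\Sigma=\bigcup_i\Sigma_i$.

By 1.3, the group $\pi_1(X_K\setminus(S\cup\Sigma))^{\rm geo}$ is the colimit, in profinite groups, of the tree of groups
$$\Pi\longleftarrow\mathcal G_i\longrightarrow\pi_1(D_i\setminus\Sigma_i)^{\rm geo}\qquad(1\le i\le n).$$
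So $\rho$ and the extensions of its restrictions define a homomorphism from this group to $Q$ which extends $\rho$. It kills the image of $\operatorname{Ker}\rho$, and therefore induces the required retraction. ∎

### 3.2. Proof of Theorem 2

We need an extension lemma of the kind used in [Garuti].

**Lemma 3.2.1.** *Let $F$ be a function field in one variable over $\overline K$, with absolute Galois group $G_F$. Let $G_v$ be a decomposition group of a rank one valuation. Every homomorphism from $G_v$ to a finite solvable group $\Gamma$ extends to $G_F$.*

*Proof.* Both Galois groups have cohomological dimension at most $1$, by Tsen's theorem. Let $B$ be a minimal normal subgroup of $\Gamma$. It is an $\mathbb F_l$-vector space for some prime $l$.

By induction, the homomorphism to $\Gamma/B$ extends to $G_F$. By projectivity, this extension lifts to $\Gamma$. On $G_v$ the lift differs from the given homomorphism by a cocycle in $B$. So it suffices to show that $H^1(G_F,B)\to H^1(G_v,B)$ is surjective.

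The functor $H^1$ is right exact for both groups. We may therefore assume that $B$ is induced from the trivial module $\mathbb F_l$ over a finite separable extension $F'/F$. The map is then
$$H^1(F',\mathbb F_l)\to\prod_{v'\mid v}H^1(F'^{\,h}_{v'},\mathbb F_l).$$
It is surjective by Kummer or Artin–Schreier theory and weak approximation. ∎

For any compactification $X$, the field $K(X)$ is a curve field in each $M_i$. So the condition in Theorem 2 is necessary.

Conversely, suppose that $\rho|_{\mathcal G_i}$ descends to a curve field $E_i$ for each $i$. We may assume that $E_i$ contains a parameter. Indeed, choose $f\in\mathcal O_{E_i}$ with $\bar f\in k[[t_i]]$ and $d\bar f\ne0$. Let $q$ be a polynomial over $R$ lifting a long truncation of $\bar f$. Newton's lemma in $k[[t_i]]$, followed by Hensel's lemma in $\mathcal O_{M_i}$, gives a parameter $T_i$ with $q(T_i)=f$. We adjoin $T_i$ to $E_i$. The closure of $E_i$ in $M_i$ is then unramified over that of $K(T_i)$.

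Let $X^0$ be the standard compactification given by the $T_i$. The total fraction ring of the henselisation of $X^0_k$ at $x$ is the product of the algebraic closures of the $k(\overline T_i)$ in the $\kappa_{M_i}$. So there is an affine étale neighbourhood $X'$ of $x$ in $X^0$ such that:

- $X'_k$ has $n$ components and is smooth outside $x$;
- the function field of the $i$-th component contains $\kappa_{E_i}$.

Smooth affine curves have unique formal liftings. Hence each component of the formal curve $\widehat{X'}\setminus\{x\}$ is open in a smooth proper formal curve. Add the missing points, except the one above $x$, and algebraise. We obtain a compactification $X$ as in 1.3.

By Hensel's lemma, the completion of $K(X)$ along the $i$-th component contains $E_i$. The group $\rho(\mathcal G_i)$ is solvable. By Lemma 3.2.1, $\rho|_{\mathcal G_i}$ therefore comes from a covering of $X_K$, after enlarging $K$. Restrict that covering to $U_i$ and induce it to $G$. Patching these $n$ coverings with the given one compactifies it. ∎

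### 3.3. Proof of Theorem 3

We use the following case of a theorem of Harbater ([Harbater2], Theorems 2.1 and 4.1; see also [Das], Theorem 4.8 and its proof).

**Proposition 3.3.1 (Harbater).** *Let $V$ be a finite group with $V=p(V)$, and let $P$ be a Sylow $p$-subgroup. Let $C$ be a cyclic group of order $m$ prime to $p$, acting on $V$ and preserving $P$. The Kummer covering of degree $m$ of $\mathbb G_{m,k}$ is dominated by a connected étale $(V\rtimes C)$-covering which has $C$ as an inertia group above $0$, and $P\rtimes C$ as an inertia group above $\infty$.*

The condition on $G/p(G)$ in Theorem 3 is necessary by [Saïdi], Theorem 3. Assume that it holds. Put $V=p(G)$, and let $P$ be a Sylow $p$-subgroup. If $P=1$, the same theorem shows that $G$ occurs and that all $G$-coverings extend to any standard compactification. So assume that $P\ne1$.

*Step 1: a prime-to-$p$ covering.* By the Frattini argument and the Schur–Zassenhaus theorem, there is a subgroup $H$ of order prime to $p$ which normalises $P$ and satisfies $VH=G$. Since the maximal prime-to-$p$ quotient of $\Pi$ is free, there is a homomorphism $\Pi\to H$ which surjects onto $G/V$. Let $\mathcal Y_0$ be the induced $G$-torsor.

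The image $C\subset H$ of $\mathcal G_1$ is cyclic, of order $m$ say. Put $T=T_1$ as in 1.4. After enlarging $K$, the restriction of $\mathcal Y_0$ to some end $\Lambda_T[r_0)$ is induced from the Kummer $C$-torsor $w^m=T$.

*Step 2: a covering of a thin annulus.* Take the covering of $\operatorname{Spec}k[u,u^{-1}]$ given by Proposition 3.3.1. The ring $R[u,u^{-1}]^\dagger$ of overconvergent functions is henselian along $\pi$. So the covering lifts to a $(V\rtimes C)$-torsor $\mathcal W$ on an annulus $\varrho\le|u|\le\varrho^{-1}$, with $\mathcal W/V$ the Kummer torsor. It is geometrically connected over $|u|=1$, since its reduction is connected.

A torsor over the valuation ring of $\mathcal E_u^\dagger$, or of $\mathcal E_{1/u}^\dagger$, is determined by its reduction. For $\varrho$ close to $1$ we therefore have the following descriptions.

- On $\varrho\le|u|<1$, the torsor $\mathcal W$ is induced from the Kummer $C$-torsor.
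- On $1<|u|\le\varrho^{-1}$, it is induced from a $(P\rtimes C)$-torsor $\mathcal Z$ with equations
$$y^m=1/u,\qquad\Phi(z)=z^q+a_{q-1}z^{q-1}+\dots+a_0=0.$$

Here $q=|P|$, and $\Phi$ lifts a separable Eisenstein polynomial over $k[[y]]$. We choose the lift with $a_j\in yR[[y]]$ and $a_0\in yR[[y]]^\times$.

Enlarge $K$ and substitute $u=T/a$, where $a=\alpha^{mq}$ and $v(\alpha)>0$ is small. We can arrange that $|a|>\varrho$ and that $r:=\varrho|a|\ge r_0$. Then $\mathcal W$ becomes a torsor over $\Lambda_T[r)$. Fix $r_1$ with $|a|<r_1<1$. Then $\mathcal Z$ becomes a torsor over $\Lambda_T[r_1)$.

We check that $\mathcal Z$ satisfies the hypotheses of Proposition 2.4. Over $M'=M_1(w)$ we have $y=\alpha^q/w$. The polynomial $\alpha^{-q}\Phi(\alpha z)$ is integral and reduces to $z^q+c/\bar w$ with $c\in k^\times$. So it defines a boundary field $L$ whose residue field is purely inseparable of degree $q$ over that of $M'$.

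The discriminant of $\Phi$ lies in $R[[y]]$ and has non-zero reduction, of order $\nu$ say. Its valuation in $M'$ is at most $\nu q\,v(\alpha)$. Hence
$$\delta(L/M')\le\nu\,v(\alpha),$$
which is less than $v(p)/p$ when $v(\alpha)$ is small enough.

*Step 3: existence, and assertion (i).* Push $\mathcal W$ out along $V\rtimes C\to G$. On $|T|=r$, both this torsor and $\mathcal Y_0$ are induced from the Kummer $C$-torsor. Lemma 1.4.1 glues them to a $G$-torsor $\mathcal Y_1$ on $\mathcal F_K\setminus S$.

Modulo $V$, both torsors are induced from the Kummer torsor on the whole end. That torsor stays connected on the circle, so the gluing isomorphism modulo $V$ extends over the end. Thus $\mathcal Y_1/V\simeq\mathcal Y_0/V$, and the geometric monodromy group of $\mathcal Y_1$ surjects onto $G/V$. Restriction to $|T|=|a|$ shows that it also contains $V$. It is therefore $G$.

The torsor $\mathcal Z$ is defined on the closed annulus $r_1\le|T|\le1$. So the first boundary of $\mathcal Y_1$ descends to the completion of $K(T)$. By Krasner's lemma it descends to the henselisation, hence to a curve field. The other boundaries are Kummer coverings. By Theorem 2, $\mathcal Y_1$ is compactifiable.

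*Step 4: the remaining assertions.* If $p^2\nmid|G|$, the images of the $\mathcal I_i$ in $G$ have order at most $p$. So all $G$-coverings are compactifiable by Theorem 1.

Now let $\mathcal Z'$ be given by Proposition 2.4. Glue the induced $G$-torsor to $\mathcal Y_1$ along $|T|=r_1$. The resulting torsor $\mathcal Y_2$ agrees with $\mathcal Y_1$ modulo $V$, and also over $|T|=|a|$. So it again defines a surjection $\Pi\twoheadrightarrow G$.

If $p^2$ divides $|G|$, choose $\mathcal Z'$ as in Proposition 2.4 (i). The first boundary of $\mathcal Y_2$ is then not algebraic, so $\mathcal Y_2$ is not compactifiable. This proves (ii).

Finally, given a compactification $X$, choose $\mathcal Z'$ as in Proposition 2.4 (ii) with $E_0=K(X)$. Some element of $\mathcal G_1$ then acts non-trivially on $\mathcal Y_2$ and trivially on every covering of $X_{\overline K}$. This proves (iii). Taking $G=\mathbb Z/p\mathbb Z$ proves the last assertion. ∎

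### Examples 3.4

Let $\mathcal F=\operatorname{Spf}R[[T]]$ and $S=\emptyset$. The finite quotients of $\Pi$ are the groups with $G=p(G)$.

(1) Suppose that $\operatorname{char}K=0$. The generic fibre of a standard compactification is a projective line, and $\mathbb A^1_{\overline K}$ is simply connected. The covering $y^p=1+T$ therefore shows that the additional points in Theorem 1 cannot be dispensed with.

(2) Let $f\in R[[T]]$ lift a series $\varphi\in k[[t]]$ such that $\varphi$ and $d\varphi/dt$ are algebraically independent over $k$. Consider the $(\mathbb Z/p\mathbb Z)^2$-covering
$$y_1^p=1+\beta T,\qquad y_2^p=1+\beta Tf^p\qquad(0<v(\beta)<v(p))$$
in characteristic $0$, or
$$y_1^p-y_1=T/\pi^p,\qquad y_2^p-y_2=Tf^p/\pi^p$$
in characteristic $p$. It is étale over $\mathcal F_K$, and its two displayed characters have forms $dt$ and $\varphi^p\,dt$.

If it descended to a curve field $E$, Lemma 2.2 would put both forms in $\Omega_{\kappa_E}$. Then $\varphi$ and $d\varphi/dt$ would lie in $\kappa_E$, which has transcendence degree one. So this covering is not compactifiable.

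## References

[Das] S. Das, On the inertia conjecture and its generalizations, arXiv:2002.04934.

[Epp] H. Epp, Eliminating wild ramification, Invent. Math. 19 (1973), 235–249.

[Garuti] M. Garuti, Prolongement de revêtements galoisiens en géométrie rigide, Compositio Math. 104 (1996), 305–331.

[Harbater] D. Harbater, Patching and Galois theory, in: Galois groups and fundamental groups, MSRI Publ. 41, Cambridge Univ. Press, 2003, 313–424.

[Harbater1] D. Harbater, Abhyankar's conjecture on Galois groups over curves, Invent. Math. 117 (1994), 1–25.

[Harbater2] D. Harbater, Abhyankar's conjecture and embedding problems, J. reine angew. Math. 559 (2003), 1–24.

[Hyodo] O. Hyodo, Wild ramification in the imperfect residue field case, Adv. Stud. Pure Math. 12 (1987), 287–314.

[Kato] K. Kato, Swan conductors with differential values, Adv. Stud. Pure Math. 12 (1987), 315–342.

[Katz] N. Katz, Local-to-global extensions of representations of fundamental groups, Ann. Inst. Fourier 36 (1986), no. 4, 69–106.

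[Kedlaya] K. Kedlaya, $p$-adic differential equations, Cambridge Univ. Press, 2010.

[Raynaud] M. Raynaud, Revêtements de la droite affine en caractéristique $p>0$ et conjecture d'Abhyankar, Invent. Math. 116 (1994), 425–462.

[Saïdi] M. Saïdi, On étale fundamental groups of formal fibres of $p$-adic curves, arXiv:1909.08992.

[Saïdi1] M. Saïdi, Wild ramification and a vanishing cycles formula, J. Algebra 273 (2004), 108–128.

[Saïdi2] M. Saïdi, Étale fundamental groups of affinoid $p$-adic curves, J. Algebraic Geom. 27 (2018), 727–749.
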